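\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\DRC}{\mathcal{D}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\pd}{\partial}
\renewcommand{\phi}{\varphi}

\title{\sc Generators for the Siegel modular forms of weight
$\Sym^6\otimes\det^{\rm odd}$ by restriction to the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Van Dorp proved that the Siegel modular forms of degree $2$ and weight
$\Sym^6\otimes\det^k$, $k$ odd, form a free module on seven explicit generators
over the ring of scalar forms of even weight. We give a short proof, for the
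same generators, that needs no dimension formula and no computer. Expansion to
first order along the diagonal gives each form seven coordinates. The
coordinates of the generators form a triangular matrix, and we check by hand
that its diagonal entries are non-zero.
\end{abstract}

\section{Introduction}
Modules of vector-valued Siegel modular forms of degree $2$ were first
determined by Satoh \cite{Sa} and Ibukiyama \cite{Ib2}. Van Dorp \cite{vD}
settled the case $\Sym^6\otimes\det^k$ with $k$ odd, which Ibukiyama had left as
a conjecture. He takes the size of the module from Tsushima's dimension formula
\cite{Ts}. He then shows that seven forms are independent by computing, on a
machine, the Fourier coefficient of index $(12,8,4)$ of their $7\times7$
determinant, a form of weight $140$. Some of the input for this is obtained with
Hecke operators. We know of no other proof. The later work of Cl\'ery, Faber and
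van der Geer \cite{CFG2} on forms with character also combines a dimension
formula with a determinant.

In this paper one argument yields both generation and independence, and it only
uses Fourier coefficients with diagonal entries at most $2$. The dimension
formula is a consequence. From \cite{vD} we take only the definition of the
generators. Their modularity, for which the details are omitted there, is proved
below.

Restricting to the diagonal and dividing by $\chi_{10}$ is a classical method
for scalar forms \cite{Fr}. For vector-valued forms, restriction to the diagonal
is used in \cite{IW,Ib2,CG}, and in Aoki's treatment of $\Sym^2$ \cite{Ao},
which is closest to ours in spirit. The quasi-modularity of the Taylor
coefficients along the diagonal is used in \cite{CFG1,CFG2}. What we add is the
system of coordinates in Proposition~\ref{coord}, which accounts for the weights
of the generators and reduces the theorem to seven small checks.

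\subsection{Siegel modular forms}\label{smf}
Let $\Gamma_2=\mathrm{Sp}(4,\Z)$, let $\tau=(\tau_1,z;z,\tau_2)$ lie in the
Siegel upper half-space, and let $v=(x,y)'$, where the prime denotes
transposition. For a holomorphic function $F(\tau;v)$ that is a homogeneous
polynomial of degree $j$ in $v$, and for $\gamma=(a,b;c,d)\in\Gamma_2$, put
\[
(F|_k\gamma)(\tau;v)=\det(J)^{-k}F(\gamma\tau;J'^{-1}v),\qquad J=c\tau+d .
\]
The invariant functions form the space $M_{(j,k)}$. We study
\[
\M=\bigoplus_{k\ \rm odd}M_{(6,k)}\qquad\text{as a module over}\qquad
R=\bigoplus_{k\ \rm even}M_{(0,k)} .
\]
Put $q_s=e^{2\pi i\tau_s}$, $w=2\pi iz$ and $\zeta=e^w$. We write Fourier series
as $F=\sum A(n)q^n$, where $n=ax^2+bxy+cy^2$ runs over the positive
semi-definite integral forms and $q^n=q_1^a\zeta^bq_2^c$. For a substitution
$g\in\mathrm{GL}(2,\Z)$ we have
\begin{equation}\label{GL}
A(n\circ g)=\det(g)^k\,A(n)\circ g .
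\end{equation}
The elliptic Eisenstein series are $e_2=1-24q-\cdots$, $e_4=1+240q+\cdots$ and
$e_6=1-504q-\cdots$, and $\Delta=\eta^{24}=(e_4^3-e_6^2)/1728$. We write $M_m$
for the space of elliptic modular forms of weight $m$ and level $1$,
$f\otimes g$ for $f(\tau_1)g(\tau_2)$, and $\delta=\Delta\otimes\Delta$. A bar
denotes restriction to the diagonal $z=0$. We use three known facts.
\begin{itemize}
\item[(a)] $R=\C[\phi_4,\phi_6,\chi_{10},\chi_{12}]$, where
$\bar\phi_l=e_l\otimes e_l$, $\bar\chi_{10}=0$ and $\bar\chi_{12}=12\delta$, and
$\chi_{10}$, $\chi_{12}$ are cusp forms \cite{Ig}.
\item[(b)] $\chi_{10}=\chi_5^2$, where $\chi_5$ has weight $5$ and a quadratic
character. It vanishes simply on the $\Gamma_2$-translates of the diagonal and
nowhere else \cite{Fr}. Its lowest term in $q_1,q_2$ is
$(\zeta^{1/2}-\zeta^{-1/2})(q_1q_2)^{1/2}$, and $\chi_5=w\theta+O(w^3)$ with
$\theta=\eta^{12}\otimes\eta^{12}=(q_1q_2)^{1/2}(1-12q_1-12q_2+\cdots)$; see
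also \cite{CFG1}.
\item[(c)] There is a Klingen--Eisenstein series $E\in M_{(6,6)}$ with
$A(x^2)=x^6$ \cite{Ar}, and a cusp form $\Theta\in M_{(6,8)}$ with
$A(x^2+xy+y^2)=x^2y^2(x+y)^2$ \cite{Ib2,CFG1}. These forms serve only to define
two of the generators.
\end{itemize}
Let $I=\{11,13,15,17,19,21,23\}$.

\begin{mainthm}[van Dorp]
The $R$-module $\M$ has a basis of seven forms $F_k\in M_{(6,k)}$, $k\in I$.
\end{mainthm}

The $F_k$ are given in Section~\ref{gens} by means of differential operators.

\subsection{Rankin--Cohen operators}
Let $r_s=a_sx^2+b_sxy+c_sy^2$ for $s=1,2,3$. For a polynomial $P$ in $x,y$ and
the coefficients of the $r_s$, define $\DRC[P](f_1,f_2,f_3)$ by letting
$a_s,b_s,c_s$ act on the factor $f_s$ of $f_1f_2f_3$ as
$q_1\pd_{q_1},\pd_w,q_2\pd_{q_2}$. Thus
\[
\DRC[P](q^{n_1},q^{n_2},q^{n_3})=P(n_1,n_2,n_3)\,q^{n_1+n_2+n_3}.
\]
The same notation applies to two functions. For positive integers $k_1,k_2$ put
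\[
Q=\sum_{a+b=3}\frac{r_1^a(-r_2)^b}{a!\,b!\,(k_1+a-1)!\,(k_2+b-1)!},\qquad
[f_1,f_2]=\DRC[Q](f_1,f_2).
\]
This is the Rankin--Cohen bracket with values in $\Sym^6$. By \cite{EI,Ib1}, all
holomorphic scalar functions $f_1,f_2$ satisfy
\begin{equation}\label{RC}
[f_1|_{k_1}\gamma,\,f_2|_{k_2}\gamma]=[f_1,f_2]\,|_{k_1+k_2}\gamma .
\end{equation}

\section{Results}
We first construct the generators and then give a criterion for seven forms to
be a basis.

\subsection{Two operators that raise the weight by one}
For polynomials in $x,y$ put $G\times H=\frac12(G_xH_y-G_yH_x)$. In particular
\[
r_1\times r_2=(a_1b_2-a_2b_1)x^2+2(a_1c_2-a_2c_1)xy+(b_1c_2-b_2c_1)y^2 .
\]
For $u=(u_1,u_2)'$ let $D_u=u_1^2\,q_1\pd_{q_1}+u_1u_2\,\pd_w+u_2^2\,q_2\pd_{q_2}$.
For a polynomial $T(u,v)$ let
$\Omega T=\frac12(\pd_x\pd_{u_2}-\pd_y\pd_{u_1})T|_{u=v}$, so that
$\Omega(G(v)H(u))=G\times H$. If $F$ is a sextic in $v$ of weight $k$ and $\phi$
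is a scalar function of weight $l$, put
\[
\{F,\phi\}=(k+2)\,F\times D_v\phi-l\,\phi\;\Omega D_uF .
\]
Next, for weights $(k_1,k_2,k_3)$, put
\[
p=\sum_{a+b=2}\frac{r_1^a(-r_2)^b}{a!\,b!\,(k_1+a)!\,(k_2+b)!},\qquad
p^{(s)}=k_s\,p+r_s\frac{\pd p}{\pd r_s}\quad(s=1,2,3),
\]
\begin{equation}\label{P}
P=p^{(1)}\,r_2\times r_3+p^{(2)}\,r_3\times r_1+p^{(3)}\,r_1\times r_2 .
\end{equation}
The bracket $\{\cdot,\cdot\}$ and the polynomial $P$ (there called
$\mathbf M_kp$) were introduced in \cite{vD}, where their relation is also
noted.

\begin{lemma}\label{modular}
We have $\{F|_k\gamma,\phi|_l\gamma\}=\{F,\phi\}|_{k+l+1}\gamma$, and
\[
\{[f_1,f_2],f_3\}=-(k_1+k_2+2)\,\DRC[P](f_1,f_2,f_3).
\]
\end{lemma}

\begin{proof}
Let $G=F|_k\gamma$, let $S$ be the symmetric matrix $J^{-1}c/2\pi i$, and let
$\gamma$ act on $u$ as it does on $v$. The operator $2\pi iD_u$ is the
derivative in the direction $uu'$, so the chain rule gives
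\[
(D_uF)|_k\gamma=D_uG+k\,(u'Su)\,G+(u'Sv)(u_1G_x+u_2G_y).
\]
The operator $\Omega$ sends the last term to $2\,G\times v'Sv$. By linearity and
$\mathrm{SL}(2,\C)$-equivariance it suffices to check this for $v'Sv=x^2$, where
both sides equal $-2xG_y$ by Euler's identity. Hence, with $\psi=\phi|_l\gamma$,
\[
(\Omega D_uF)|_{k+1}\gamma=\Omega D_uG+(k+2)\,G\times v'Sv,\qquad
(D_v\phi)|_l\gamma=D_v\psi+l\,\psi\,v'Sv .
\]
The terms containing $S$ cancel in $\{F,\phi\}$, which proves the first claim.

Put $K=k_1+k_2+2$. The function $\{[f_1,f_2],f_3\}$ is given by the polynomial
$Q\times(Kr_3-k_3r_1-k_3r_2)$. The definitions give $\pd Q/\pd r_1=p^{(2)}$,
$\pd Q/\pd r_2=-p^{(1)}$ and $p^{(1)}+p^{(2)}=Kp$. By the chain rule this
polynomial is therefore $-KP$.
\end{proof}

\subsection{Generators for $\M$}\label{gens}
Put $F_{11}=\{E,\phi_4\}$ and $F_{13}=\{\Theta,\phi_4\}$. The other five forms
are $F_k=\DRC[P](f_1,f_2,f_3)$ with the following data, where $k_s$ is the
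weight of $f_s$ and $p$ has been rescaled.
\[
\begin{array}{c|c|c}
k&(f_1,f_2,f_3)&p\\ \hline
15&(\chi_5,\phi_4,\chi_5)&5r_1^2-14r_1r_2+7r_2^2\\
17&(\chi_5,\phi_6,\chi_5)&4r_1^2-8r_1r_2+3r_2^2\\
19&(\phi_4,\chi_{10},\phi_4)&22r_1^2-24r_1r_2+5r_2^2\\
21&(\phi_4,\chi_{10},\phi_6)&22r_1^2-24r_1r_2+5r_2^2\\
23&(\chi_5,\chi_{12},\chi_5)&13r_1^2-14r_1r_2+3r_2^2
\end{array}
\]
By (\ref{RC}) and Lemma~\ref{modular} we have $F_k\in M_{(6,k)}$, since the
characters of the two factors $\chi_5$ cancel. Up to non-zero constants these
are the forms of \cite{vD}, and we prove the theorem in its explicit form.

\begin{mainthm}
For these forms, $\M=\bigoplus_{k\in I}R\,F_k$.
\end{mainthm}

\subsection{Coordinates along the diagonal}
Let $B=\bar R=\C[\bar\phi_4,\bar\phi_6,\delta]$, with graded pieces
$B_m\subset M_m\otimes M_m$. Put $X=e_4^3\otimes e_6^2$ and
$Y=e_6^2\otimes e_4^3$. Let $N_d=\bigoplus_mM_{m+d}\otimes M_m$, and let $N_0^-$
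be the part of $N_0$ that is antisymmetric in $\tau_1,\tau_2$.

\begin{lemma}\label{bases}
We have $B\cong R/\chi_{10}R$, and the following are bases over $B$:
\[
N_2:\ e_6\otimes e_4,\ e_4^2\otimes e_6;\qquad
N_4:\ e_4\otimes1,\ \Delta\otimes e_4^2;\qquad
N_6:\ e_6\otimes1,\ \Delta\otimes e_6;\qquad
N_0^-:\ X-Y .
\]
\end{lemma}

\begin{proof}
Let $C=\C[\bar\phi_4,\bar\phi_6]$. Since
$1728^2\delta=\bar\phi_4^3+\bar\phi_6^2-X-Y$, we have $B=C[X+Y]$. A $C$-basis of
$N_d$ is given by the monomials $e_4^ae_6^b\otimes e_4^{a'}e_6^{b'}$ in $N_d$
that are divisible by neither $\bar\phi_4$ nor $\bar\phi_6$. There is one for
each integer solution $(a-a',b-b')$ of $4(a-a')+6(b-b')=d$. For $d=2,4,6$ they
are $X^n\mu$ and $Y^n\nu$ with $n\ge0$, where respectively
\[
(\mu,\nu)=(e_4^2\otimes e_6,\ e_6\otimes e_4),\quad
(e_4\otimes1,\ e_6^2\otimes e_4^2),\quad(e_4^3\otimes e_6,\ e_6\otimes1).
\]
Modulo $(\bar\phi_4,\bar\phi_6)N_d$ we have $(X+Y)^n\mu\equiv X^n\mu$ and
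$(X+Y)^n\nu\equiv Y^n\nu$. By the graded Nakayama lemma, the elements
$(X+Y)^n\mu$ and $(X+Y)^n\nu$ also form a $C$-basis. So $B$ is a polynomial ring
in three variables, whence $B\cong R/\chi_{10}R$, and $\mu,\nu$ is a $B$-basis.
The stated bases follow from $1728\Delta=e_4^3-e_6^2$. In the same way $N_0^-$
has the $C$-basis $X^n-Y^n$, $n\ge1$, and $X^n-Y^n\equiv(X+Y)^{n-1}(X-Y)$
because $XY=\bar\phi_4^3\bar\phi_6^2$.
\end{proof}

Setting $q_1=0$ sends $\bar\phi_4,\bar\phi_6,\delta$ to $e_4,e_6,0$. So an
element of $B$ that vanishes at $q_1=0$ is divisible by $\delta$, and the same
holds for $q_2=0$.

Let $F=\sum_{i=0}^6F^{(i)}x^{6-i}y^i\in M_{(6,k)}$. For
$\gamma=(a,b;c,d)\in\mathrm{SL}(2,\Z)$ and $\lambda=c\tau_1+d$, modularity gives
\begin{gather}
F(\gamma\tau_1,\,z/\lambda,\,\tau_2-cz^2/\lambda;\,x,y)
=\lambda^kF(\tau_1,z,\tau_2;\,\lambda x,\,y+czx),\label{SL}\\
F^{(i)}(\tau_2,z,\tau_1)=(-1)^kF^{(6-i)}(\tau_1,z,\tau_2).\label{swap}
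\end{gather}
Taking $\gamma=-1$ shows that $F^{(i)}$ has parity $(-1)^{k+i}$ in $z$. For odd
$k$ we can therefore define functions $g_i(\tau_1,\tau_2)$ by
\[
F^{(i)}=g_i+O(w^2)\quad(i\text{ odd}),\qquad
F^{(i)}=w\,g_i+O(w^3)\quad(i\text{ even}).
\]
We also put
\[
h_0=12g_0-e_2(\tau_1)g_1,\qquad h_2=12g_2-3e_2(\tau_1)g_3-5e_2(\tau_2)g_1 .
\]

\begin{proposition}\label{coord}
For $k$ odd and $F\in M_{(6,k)}$ there are unique
$\beta_l=\beta_l(F)\in B_{k-l}$, $l\in I$, such that
\begin{align}
g_1/\delta&=\beta_{11}\,e_4\otimes1+\beta_{19}\,\Delta\otimes e_4^2,\label{g1}\\
h_2/\delta&=\beta_{13}\,e_6\otimes e_4+\beta_{15}\,e_4^2\otimes e_6,\label{h2}\\
g_3/\delta&=\beta_{21}\,(X-Y),\label{g3}\\
12g_0/\delta&=\beta_{11}\,(e_2e_4-e_6)\otimes1+\beta_{19}\,e_2\Delta\otimes e_4^2
+\beta_{17}\,\Delta\otimes e_6+\beta_{23}\,e_6\Delta\otimes\Delta.\label{g0}
\end{align}
The map $\beta=(\beta_l):\M\to B^7$ is $R$-linear and has kernel $\chi_{10}\M$.
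\end{proposition}

\begin{proof}
We apply (\ref{GL}) to two kinds of reflections. The form $n=ax^2$ is fixed by
$y\mapsto tx-y$ for all $t\in\Z$, and these substitutions change the sign of
$A(n)$. So $A(n)$ is invariant under $y\mapsto y+x$, hence a multiple of $x^6$,
hence zero. With (\ref{swap}) this shows that every $g_i$ is divisible by
$q_1q_2$. The form $n=x^2+bxy+cy^2$ is fixed by $(x,y)\mapsto(x+by,-y)$, so the
coefficient of $x^6$ in $A(n)$ is zero. Thus $g_0$ is divisible by $q_1^2$.
(This is the familiar vanishing of Jacobi forms of odd weight and index $1$.)

Now read (\ref{SL}) modulo $z^2$:
\[
g_i(\gamma\tau_1,\tau_2)=
\begin{cases}
\lambda^{k+6-i}g_i&(i\text{ odd}),\\
\lambda^{k+7-i}g_i+(i+1)\frac{c}{2\pi\sqrt{-1}}\,\lambda^{k+6-i}g_{i+1}
&(i\text{ even}),
\end{cases}
\]
where $g_7=0$. Equation (\ref{swap}) gives the corresponding law in $\tau_2$,
with $i$ replaced by $6-i$ in the coefficients and $g_{i+1}$ by $g_{i-1}$. Since
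$e_2(\gamma\tau_1)=\lambda^2e_2(\tau_1)+12c\lambda/2\pi\sqrt{-1}$, the functions
$g_1,h_2,g_3,h_0$ are cusp forms in each variable, of weights
\[
(k+5,k+1),\quad(k+5,k+3),\quad(k+3,k+3),\quad(k+7,k+1).
\]
Moreover $g_3$ is antisymmetric. After division by $\delta$ they therefore lie
in $N_4$, $N_2$, $N_0^-$ and $N_6$. Lemma~\ref{bases} gives
(\ref{g1})--(\ref{g3}) and
\[
h_0/\delta=\beta'\,e_6\otimes1+\beta_{17}\,\Delta\otimes e_6,\qquad
\beta'\in B_{k-11}.
\]
At $q_1=0$ the function $12g_0/\delta=(h_0+e_2(\tau_1)g_1)/\delta$ vanishes, and
it equals $\beta'+\beta_{11}$ there. Hence $\beta'+\beta_{11}=\delta\beta_{23}$
with $\beta_{23}\in B_{k-23}$, which gives (\ref{g0}).

Every $\phi\in R$ is even in $z$, so multiplying $F$ by $\phi$ multiplies each
$g_i$ by $\bar\phi$. Thus $\beta$ is $R$-linear. Finally, $\beta(F)=0$ means
that $g_0=g_1=g_2=g_3=0$. By (\ref{swap}) this is equivalent to $F=O(w^2)$, and
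by (b) to $F\in\chi_{10}\M$.
\end{proof}

\begin{corollary}\label{crit}
We have $M_{(6,k)}=0$ for odd $k<11$. If $G_k\in M_{(6,k)}$, $k\in I$, are forms
for which the seven constants $\beta_k(G_k)$ are non-zero, then they are an
$R$-basis of $\M$.
\end{corollary}

\begin{proof}
In weights below $11$ the map $\beta$ is zero. So a form of such a weight is
divisible by every power of $\chi_{10}$, and hence vanishes.

The matrix $(\beta_l(G_k))$ is triangular, because $B_{k-l}=0$ for $k<l$. Its
diagonal entries are units, so the vectors $\beta(G_k)$ form a basis of $B^7$.
Any homogeneous $F\in\M$ is therefore an $R$-linear combination of the $G_k$
plus $\chi_{10}$ times a form of lower weight. By induction the $G_k$ generate
$\M$. In a relation $\sum\psi_kG_k=0$ all $\bar\psi_k$ vanish, so all $\psi_k$
are divisible by $\chi_{10}$. Dividing and repeating gives $\psi_k=0$.
\end{proof}

\section{Proof of the main theorem}
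By Corollary~\ref{crit} it remains to show that $\beta_k(F_k)\ne0$ for each
$k\in I$. We write $g[m,n]$ for the coefficient of $q_1^mq_2^n$ in $g$.

\paragraph{Weights 11 and 13.}
A non-zero form of weight $k=11$ or $13$ is not divisible by $\chi_{10}$, by
Corollary~\ref{crit}. Since $B_2=0$, its only possible non-zero coordinate is
$\beta_k$. So it suffices to show that $F_{11}$ and $F_{13}$ are non-zero.

Take $z=0$ and $\tau_1=\omega=e^{2\pi i/3}$, a simple zero of $e_4$. There
$\phi_4=0$ and $D_v\phi_4=\kappa\,e_4(\tau_2)x^2$ with $\kappa\ne0$, so
$F_{11}=-8\kappa\,e_4(\tau_2)\,x\,\pd_yE$. By (\ref{SL}) and (\ref{swap}), the
coefficient of $y^6$ in $\bar E$ lies in $M_6\otimes M_{12}$, so it has the form
$e_6\otimes g$. We have $g\ne0$ by (c) and (\ref{swap}), and $e_6(\omega)\neq0$.
Hence $F_{11}\ne0$.

As $\Theta$ is a cusp form, the Fourier coefficient of $F_{13}$ at
$n=x^2+xy+y^2$ is
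\[
-4\,\bigl(x^2y^2(x+y)^2\bigr)\times n=4xy(x^2-y^2)(2x+y)(x+2y)\ne0 .
\]

\paragraph{Weights 15, 17 and 23.}
These forms are $\DRC[P](\chi_5,f,\chi_5)$ with $f$ of weight $l=4,6,12$. Write
$p=\alpha r_1^2+\alpha'r_1r_2+\alpha''r_2^2$.

For $f=\phi_l$, the terms in $q_1q_2$ come from $r_2=0$, where
$P=l\alpha\,r_1^2\;r_3\times r_1$. This vanishes if $r_1=r_3$, which leaves
$r_1=\frac12(x^2\pm xy+y^2)$ and $r_3=\frac12(x^2\mp xy+y^2)$. Then
$r_3\times r_1=\pm\frac12(x^2-y^2)$, and the two coefficients of $\chi_5$ have
product $-1$. So the coefficient of $q_1q_2$ is
\begin{equation}\label{lead}
-\tfrac12\,l\alpha\,(x^5y-xy^5).
\end{equation}
For $F_{15}$ this gives $g_1[1,1]=-10$ and $g_2[1,1]=g_3[1,1]=0$. Since
$\beta_{13}\in B_2=0$, equation (\ref{h2}) yields
\[
\beta_{15}(F_{15})=h_2[1,1]=50 .
\]

For the other two forms we need $g_0$. The coefficient of $x^6$ in $P$ is
\[
p^{(1)}(a_2b_3-a_3b_2)+p^{(2)}(a_3b_1-a_1b_3)+p^{(3)}(a_1b_2-a_2b_1),
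\]
with the $p^{(s)}$ evaluated at $(a_1,a_2)$. Each term contains exactly one
derivative $\pd_w$. Since $\chi_5=w\theta+O(w^3)$ and $f=\bar f+O(w^2)$, we
obtain $g_0$ by putting $(b_1,b_2,b_3)=(1,0,1)$ and applying the result to
$(\theta,\bar f,\theta)$. As $k_1=k_3$, this says that
$g_0=\DRC[T](\theta,\bar f,\theta)$, where
\[
T(a_1,a_2,a_3)=a_1a_2\,(2\alpha a_1+\alpha'a_2)+(a_3-a_1)\,p^{(2)}(a_1,a_2).
\]

For $F_{17}$ we have $\alpha=4$, $\alpha'=-8$ and $p^{(2)}(a_1,0)=24a_1^2$. Thus
\[
g_0[2,1]=-504\,T(\tfrac12,1,\tfrac12)-12\,T(\tfrac12,0,\tfrac32)
-12\,T(\tfrac32,0,\tfrac12)=1008-72+648=1584 ,
\]
and $g_1[1,1]=-12$ by (\ref{lead}). Since $e_2e_4-e_6=720q+\cdots$, equations
(\ref{g1}) and (\ref{g0}) yield
\[
\beta_{17}(F_{17})=12\,g_0[2,1]-720\,g_1[1,1]=27648 .
\]

The form $F_{23}$ is divisible by $q_1^2q_2^2$. Set $q_1=0$ in (\ref{g1}), then
$q_2=0$ in (\ref{g1}), then $q_2=0$ in (\ref{g0}). This shows in turn that
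$\beta_{11}$, $\beta_{19}$ and $\beta_{17}$ are divisible by $\delta$, so they
contribute only $O(q_1^3)$ to $g_0$. With $\bar f=12\delta$, $\alpha=13$ and
$\alpha'=-14$ we get
\[
\beta_{23}(F_{23})=12\,g_0[2,2]=144\,T(\tfrac12,1,\tfrac12)=-72 .
\]

\paragraph{Weights 19 and 21.}
These forms are $\DRC[P](\phi_4,\chi_{10},\phi_l)$ with $l=4,6$. Their terms
linear in $q_2$ come from $r_1=a_1x^2$, $r_2=a_2x^2+bxy+y^2$ and $r_3=a_3x^2$,
where
\[
P=x(bx+2y)\,\bigl(l\,a_1\,p-a_3\,p^{(1)}\bigr).
\]
So there is no term in $q_1q_2$. A term in $q_1^2q_2$ requires $a_2=1$ and
$(a_1,a_3)=(1,0)$ or $(0,1)$. Write $e_l=1+\epsilon_lq+\cdots$, and note that
$p^{(1)}(0,r_2)=20r_2^2$. The two cases together give $x(bx+2y)U$, where
\[
U=240\,l\,p(x^2,r_2)-20\,\epsilon_l\,r_2^2=
\begin{cases}
-1920\,x^2(x^2+12bxy+12y^2)&(l=4),\\
2880\,\bigl(5x^4+6y^2(bx+y)^2\bigr)&(l=6).
\end{cases}
\]
The coefficient of $q_1q_2$ in $\chi_{10}$ is $\zeta-2+\zeta^{-1}$. On the
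diagonal we must therefore sum over $b=1,0,-1$ with weights $1,-2,1$, which
extracts twice the coefficient of $b^2$. So the coefficient of $q_1^2q_2$ is
$-46080\,x^5y$ in $\bar F_{19}$ and $138240\,x^3y^3$ in $\bar F_{21}$.

For $F_{19}$ we have $\beta_{11}\in B_8=\C\bar\phi_4^2$ and $g_1[1,1]=0$. Hence
$\beta_{11}=0$, and (\ref{g1}) gives
\[
\beta_{19}(F_{19})=g_1[2,1]=-46080 .
\]
For $F_{21}$ we have $g_3\ne0$, so $\beta_{21}(F_{21})\ne0$ by (\ref{g3}). All
seven constants are non-zero, and the theorem follows. \qed

\begin{remark}
As a consequence we recover Tsushima's dimensions, now for every odd $k$:
\[
\sum_{k\ \rm odd}\dim M_{(6,k)}\,t^k=
\frac{t^{11}+t^{13}+t^{15}+t^{17}+t^{19}+t^{21}+t^{23}}
{(1-t^4)(1-t^6)(1-t^{10})(1-t^{12})}.
\]
As a check on the arithmetic, the sextic found above for $F_{13}$ and the two
sextics $x(x+2y)U|_{b=1}$ are proportional to the machine-computed coefficients
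of $F_{13}$, $F_{19}$ and $F_{21}$ in \cite[Table~3]{vD}.
\end{remark}

\end{document}
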